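\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Polynomial variance functions on $\RR^d$]{Exponential families on $\RR^d$ with polynomial variance functions and Bezout matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the structure of infinitely divisible natural exponential families with polynomial variance function, in every dimension and every degree. Each is a product of a quadratic family and of families built from quadratic data and the Bezout matrix of a polynomial in one variable. The same holds under several other hypotheses in place of infinite divisibility. With no such hypothesis, we find the form of all variance functions of degree at least three whose leading form is a multiple of $m\otimes m$. We also construct irreducible lattice families of every dimension and every degree $n\geq3$.
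\end{abstract}

\section{Introduction and main results}

The classification of families of measures by their variance functions began with the quadratic exponential families on the line \cite{IM,Mor} and continued with the cubic ones \cite{LM}. Our starting point is the work of Bryc, Fakhfakh and M{\l}otkowski \cite{BFM}. For the Cauchy--Stieltjes kernel they found the cubic variance functions and gave polynomial examples of every degree. The question common to these papers is what a polynomial variance function can be. We take it up for the exponential kernel, with no bound on the degree or on the dimension.

\begin{definition}
Let $\mu$ be a probability measure on $\RR^d$ that is not concentrated on a hyperplane. Put $k(\theta)=\log\int e^{\ip\theta x}\mu(dx)$, and suppose that the interior $\Theta$ of $\{k<\infty\}$ is non-empty. The \emph{natural exponential family} (NEF) generated by $\mu$ is
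\[
F=\{e^{\ip\theta x-k(\theta)}\mu(dx):\theta\in\Theta\}.
\]
The mean $m=\nabla k(\theta)$ maps $\Theta$ diffeomorphically onto an open set $M$. The \emph{variance function} is the matrix $\V(m)=k''(\theta)$. The \emph{Cram\'er function} is $\phi(m)=\sup_\theta(\ip\theta m-k(\theta))$.
\end{definition}

On $M$ we have $\nabla\phi=\theta$ and $\phi''=\V^{-1}$. Replacing $\mu$ by another member of $F$ adds an affine function to $\phi$. If $\V$ is a polynomial, its \emph{leading form} is its homogeneous part of highest degree. We call $F$ \emph{quadratic} if this degree is at most two.

On the line, every non-zero polynomial with non-negative coefficients and no constant term is an infinitely divisible variance function \cite{BL}; see \cite{BLR,BL26} for the corresponding laws. For $d>1$, the classifications known to us concern special classes of degree at most three. Casalis showed that the homogeneous quadratic variance functions are those of Wishart laws \cite{Cas91}. She also listed the \emph{simple} quadratic ones, for which $\V(m)-\lambda\, m\otimes m$ is affine for some constant $\lambda$ \cite{Cas96}. Their projective transforms are the simple cubic variance functions of Hassairi \cite{Has} and of Hassairi and Letac \cite{HL}. We treat quadratic families as building blocks and describe what happens in all higher degrees.

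Fix a real polynomial $g$. Let $p$ range over the affine space $\mathcal P_r\cong\RR^r$ of real monic polynomials of degree $r\geq1$. Write $g=Qp+R$ with $\deg R<r$, and put
\begin{equation}\label{Bez}
B_g(x,x')=\frac{p(x)R(x')-p(x')R(x)}{x-x'}
=\frac{p(x)g(x')-p(x')g(x)}{x-x'}+p(x)p(x')Q[x,x'],
\end{equation}
where $Q[x,x']$ is the divided difference. The coefficients of \eqref{Bez} form the Bezout matrix of $p$ and $R$, which we denote by $B_g$. It is a polynomial function on $\mathcal P_r$, and \eqref{Bez} is its value on the pair of covectors $dp(x)$, $dp(x')$. If $p$ has simple roots $\xi_1,\dots,\xi_r$, then
\begin{equation}\label{roots}
B_g(\xi_i,\xi_j)=\delta_{ij}\,g(\xi_j)p'(\xi_j),\qquad \det B_g=\pm\prod_j g(\xi_j).
\end{equation}
Two differentiations now show that $B_g^{-1}$ is locally the Hessian of
\[
\phi_g(p)=-\sum_{j=1}^r\int^{\xi_j}\frac{p(x)}{g(x)}\,dx .
\]
Suppose that $\deg g=n+r-1$ with $n\geq3$, and let $\ell$ be the coefficient of $x^{r-1}$ in $p$. Long division shows that, as a function of $p$, the leading form of $Q[x,x']$ is $c\,\ell^{\,n-2}$ with a constant $c\neq0$. Hence
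\begin{equation}\label{lead}
B_g(d\ell,d\ell)\ \text{ has leading form }\ c\,\ell^{\,n}.
\end{equation}

\begin{definition}\label{D:Bez}
A NEF with polynomial variance function is a \emph{Bezout family} if there are affine coordinates $m=(p,(m_\alpha)_{\alpha\in\mathcal A},m_0)$, with $p\in\mathcal P_r$ and vectors $m_\alpha$, $m_0$, such that on an open set, up to an affine function,
\begin{equation}\label{form}
\phi(m)=\phi_g(p)+\sum_{\alpha\in\mathcal A}p(\alpha)a_\alpha(y_\alpha)
+\phi_0\Big(m_0-\sum_{\alpha\in\mathcal A}p(\alpha)q_\alpha(y_\alpha)\Big),
\qquad y_\alpha=\frac{m_\alpha}{p(\alpha)},
\end{equation}
and the following conditions hold.
\begin{enumerate}
\item[(a)] $\deg g\geq r+2$, and $\mathcal A$ is a set of real roots of $g$, possibly empty.
\item[(b)] $a_\alpha''(y)^{-1}=g'(\alpha)\,y\otimes y+L_\alpha(y)+C_\alpha$, with $L_\alpha$ linear and $C_\alpha$ constant.
\item[(c)] $q_\alpha$ is a homogeneous quadratic map, and $q_\alpha=0$ unless $r=1$ and $g'(\alpha)=0$.
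\item[(d)] $\phi_0$ is the Cram\'er function of a quadratic NEF, and the values of the maps $q_\alpha$ span the space of $m_0$.
\end{enumerate}
We call $m_0$ the \emph{tail}. It may be absent, and it is always absent if $r>1$ or if $g$ has only simple roots.
\end{definition}

Thus every ingredient of a Bezout family is quadratic, apart from one polynomial $g$ in one variable. Our main result is the following.

\begin{theorem}\label{T:main}
Let $F$ be a NEF on $\RR^d$ with polynomial variance function. Assume one of the following conditions:
\begin{enumerate}
\item[(i)] $F$ is infinitely divisible;
\item[(ii)] $\Theta$ contains no line;
\item[(iii)] $M$ contains no line, and contains a translate of a non-empty open cone;
\item[(iv)] for some $m$ and all $v$ in a non-empty open set, $\phi(m+sv)=o(s^2)$ as $s\to+\infty$.
\end{enumerate}
Then, after an affine transformation, $F$ is the product of a quadratic family and finitely many Bezout families. Either kind of factor may be absent.
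\end{theorem}

This is proved in Section \ref{S:main}. Some hypothesis is needed; see Remark \ref{R:normal}.

\begin{corollary}\label{C:lattice}
If in addition $F$ is concentrated on $\mathbb Z^d$, then none of these Bezout factors has a tail.
\end{corollary}

Families with no tail continue the simple class to all degrees. The next result needs none of the conditions (i)--(iv).

\begin{theorem}\label{T:simple}
Let $\V$ be a polynomial variance function of degree $n\geq3$. Its leading form is $f(m)\,m\otimes m$ for a scalar polynomial $f$ if and only if $F$ is a Bezout family with no tail. In this case $f=c\,\ell^{\,n-2}$, and
\begin{equation}\label{explicit}
\begin{gathered}
\V(dp(x),dp(x'))=B_g(x,x'),\qquad
\V(dp(x),dm_\alpha)=\frac{B_g(x,\alpha)}{p(\alpha)}\,m_\alpha,\\
\V(dm_\alpha,dm_\beta)=Q[\alpha,\beta]\,m_\alpha\otimes m_\beta
+\delta_{\alpha\beta}\big(L_\alpha(m_\alpha)+p(\alpha)C_\alpha\big).
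\end{gathered}
\end{equation}
\end{theorem}

The proof is in Section \ref{S:simple}. Our last theorem shows that Bezout families exist in every dimension and every degree $n\geq3$.

\begin{theorem}\label{T:exist}
Let $\alpha_1,\dots,\alpha_d>0$ be distinct, let $h$ be a polynomial of degree $n-1\geq2$ with non-negative coefficients, and let $\mathbf 1=(1,\dots,1)^T$. Then
\[
\V(m)=\diag(m)\;h\big(\diag(\alpha)+\mathbf 1m^T\big),\qquad m\in(0,\infty)^d,
\]
is the variance function of an infinitely divisible NEF on $\prod_i h(\alpha_i)\mathbb Z_{\geq0}$. It has degree $n$, and no affine transformation turns the family into a product.
\end{theorem}

This is proved in Section \ref{S:exist}, by adapting the positivity argument of \cite{BL}.

The expressions above have appeared in K\"ahler geometry. Formula \eqref{roots} describes an orthotoric metric, and \eqref{form} with no tail corresponds to the metrics with a hamiltonian $2$-form of Apostolov, Calderbank and Gauduchon \cite{ACG}. The example with a tail in Section \ref{S:wishart} is an analog of the Grassmannian triples of Derdzinski and Piccione \cite{DP}. Those papers assume the extra geometric structure. Here it is derived from the fact that $\V$ is a polynomial.

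In Section \ref{S:lead} we study the leading form of $\V$ by means of a limit theorem. In Section \ref{S:Bez} we use it to find a marginal family with variance function $B_g$, describe the remaining coordinates, and prove the three theorems. Section \ref{S:add} contains an example and comments on the limits of the results.

\section{Variance functions and their leading forms}\label{S:lead}

\subsection{Notation and basic formulas}
Throughout, $\V$ is a polynomial variance function of degree $n$, with leading form $W$, and $H=\V^{-1}$. We write $\V(u,u')=\ip{\V u}{u'}$. The first and second derivatives of $\V$ in the direction $w$ are $\V'[w]$ and $\V''[w,w]$.

The vector field $X_u(m)=\V(m)u$ is differentiation with respect to $\theta$ in the direction $u$, so these fields commute. The third cumulant $\V'[\V u](u',u'')$ is symmetric, which means that
\begin{equation}\label{three}
\V'[\V u]u'=\V'[\V u']u=\V\,\nabla\big(\V(u,u')\big).
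\end{equation}
Hence the fourth cumulant is
\[
k''''(u,u,\kappa,\kappa)=\V''[\V u,\V u](\kappa,\kappa)+\V\big(\nabla\V(u,u),\nabla\V(\kappa,\kappa)\big).
\]
Its symmetry gives
\begin{equation}\label{four}
\V''[\V u,\V u](\kappa,\kappa)=\V''[\V\kappa,\V\kappa](u,u).
\end{equation}
Taking a trace in \eqref{three}, we also get
\begin{equation}\label{det}
X_u\det\V=(\operatorname{div}X_u)\det\V .
\end{equation}
These are polynomial identities, so they hold on all of $\CC^d$.

\begin{lemma}\label{L:steep}
If $\theta$ tends to $\partial\Theta$ along a segment in $\Theta$, then $|m|\to\infty$. The set $M$ is the interior of the convex hull of the support of $\mu$.
\end{lemma}

\begin{proof}
Along a segment $\theta_0+tu$ the mean solves $\dot m=\V(m)u$. Unless $|m|\to\infty$, this solution, and with it $k$, continues analytically past the end of the segment. This is impossible, since the Laplace transform of a positive measure on $\RR$ is singular at each finite end of its interval of convergence \cite[Chapter II]{Wid}. Convexity gives $\ip{\theta-\theta_0}m\geq\delta|m|-C$ on the segment, with $\delta>0$. So $k$ is steep, and the second claim is \cite[Theorem 9.2]{BN}.
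\end{proof}

The next lemma belongs to the theory of cuts \cite{BNK,BBE}. We include its short proof.

\begin{lemma}\label{L:cut}
Split $m=(m_1,m_2)$ and $\theta=(\theta_1,\theta_2)$, and suppose that the block $\V_{11}$ depends only on $m_1$.
\begin{enumerate}
\item[(i)] For fixed $\theta_2$, the vector $m_2$ is an affine function of $m_1$, with slope $\V_{21}\V_{11}^{-1}$.
\item[(ii)] If $\V_{21}$ also depends only on $m_1$, then a substitution $m_2\mapsto m_2-Cm_1$ makes $F$ a product.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $\{\theta_2=\mathrm{const}\}\subset M$ is parametrized by $\theta_1$. Its tangent vectors are $\V u$ with $u=(u_1,0)$. By \eqref{three}, the second derivatives of the parametrization are $\V\nabla\V_{11}(u_1,u_1')$, and these are again tangent. So the manifold is flat, which proves (i). In case (ii) the slope is a function of $m_1$ that is constant on this manifold, so it is a constant $C$. After the substitution, $\V_{21}=0$.
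\end{proof}

\subsection{The leading form}
We say that $W$ has \emph{property} (P) if there are a sign $\epsilon=\pm1$ and a non-empty analytic submanifold $\mathcal N\subset\RR^d\setminus\{0\}$, possibly a point, such that for all $e\in\mathcal N$,
\begin{equation}\label{P}
W(e)=\epsilon\, e\otimes e,\qquad \RR^d=\RR e\oplus T_e\mathcal N\oplus\ker W'(e).
\end{equation}
Here $\ker W'(e)=\{w:W'(e)[w]=0\}$. The first condition in \eqref{P} implies
\begin{equation}\label{Wprime}
W'(e)[e]=\epsilon n\,e\otimes e,\qquad W'(e)[w]=\epsilon(e\otimes w+w\otimes e)\quad\text{for }w\in T_e\mathcal N .
\end{equation}
For $n\neq2$ it follows that $e\notin T_e\mathcal N$, and that the sum in \eqref{P} is automatically direct.

\begin{proposition}\label{P:lead}
If $n\geq3$ and condition {\rm(iii)} or {\rm(iv)} of Theorem \ref{T:main} holds, then $W$ has property {\rm(P)}.
\end{proposition}

\begin{proof}
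After tilting and translating $\mu$, we may assume that $0\in\Theta$ and that $\mu$ has mean $0$. Then $\phi\geq0$, and $\phi(m)\geq\delta|m|-C$ for some $\delta>0$. By convexity there is a non-empty open set $\Omega$ such that $Rv\in M$ for all $v\in\Omega$ and $R\geq0$, and such that $\phi(Rv)=o(R^2)$ in case (iv). We shrink $\Omega$ so that neither $W$ nor the leading form of $\det\V$ vanishes at any of its points. Fix $v\in\Omega$.

\smallskip\noindent\emph{Step 1. A limit family.}
For an integer $R\geq1$, let $S_R$ be $R^{1-n}$ times a sum of $R^{n-2}$ independent vectors, each distributed as the member of $F$ with mean $Rv$. Then $S_R$ has mean $v$, and it generates a NEF with variance function
\[
\V_R(m)=R^{-n}\V(Rm)=W(m)+O(1/R).
\]
Along a segment $[0,\vartheta]$ of parameters, its mean solves $\dot m=\V_R(m)\vartheta$. By continuous dependence and Lemma \ref{L:steep}, the cumulant functions of $S_R$ are finite and converge on a fixed neighborhood of $0$; compare \cite{Mora}. So $S_R$ converges in law to a vector $S$. This limit is infinitely divisible, because $R^{n-2}\to\infty$.

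The vector $S$ has mean $v$ and covariance $W(v)$. It therefore lies in $v+E$, where $E\neq0$ is the range of $W(v)$. On this affine space it generates a NEF whose variance function $U$ is the restriction of $W$. In particular, $W(m)$ has range in $E$ for all $m\in v+E$. Let $M_*$ be the mean domain of this family and $\psi$ its Cram\'er function, and put $\vartheta=\nabla\psi\in E$.

\smallskip\noindent\emph{Step 2. The set $M_*$ contains no line.}
Since $S_R\in R^{-1}\overline M$, the set $M_*$ lies in the recession cone of $\overline M$. So if $M_*$ contains a line with direction $e$, then $M+\RR e=M$. This settles case (iii).

In case (iv), let $j$ be the largest degree of the rational entries of $H$. On $\Omega$, the matrices $R^{-j}H(Rm)$ converge locally uniformly to a positive semidefinite limit that is not identically zero. Hence some second difference of $m\mapsto\phi(Rm)$ has order $R^{j+2}$, and (iv) gives $j\leq-1$. In particular, $\phi(Rv)=O(R\log R)$.

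Each point $v+\sigma e$, $\sigma\in\RR$, lies in $M_*$ and corresponds to some parameter $\vartheta$. The differential equation of Step 1 gives points $m_R=R(v+\sigma e)+O(1)$ of $M$ with $\theta(m_R)=\theta(Rv)+R^{1-n}\vartheta$. Since $j\leq-1$, for all but finitely many $\sigma$ we get
\[
\theta(R(v+\sigma e))-\theta(Rv)=O(1/R).
\]
The derivative of $R\ip{\theta(R(v+\sigma e))}e$ in $\sigma$ is the non-negative rational function
\[
\rho(R,\sigma)=R^2H(R(v+\sigma e))(e,e).
\]
Its integrals over bounded intervals stay bounded as $R\to\infty$, so its degree in $R$ is at most $0$. Thus $\rho=P_1(1/R,\sigma)/P_2(1/R,\sigma)$, with polynomials $P_1,P_2$ and $P_2(0,\cdot)\neq0$. Consequently there are $C$ and $\sigma_0$ such that, for all small $a>0$ and large $R$, we have $\rho\leq|\sigma|^C$ on $\sigma_0\leq|\sigma|\leq R^a$.

For $a$ small enough, $\ip\theta e$ therefore varies by $o(1)$ on the segment with ends $Rv\pm R^{1+a}e$. It follows that
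\[
\phi(Rv+R^{1+a}e)+\phi(Rv-R^{1+a}e)=2\phi(Rv)+o(R^{1+a})=o(R^{1+a}).
\]
This contradicts $\phi(m)\geq\delta|m|-C$.

\smallskip\noindent\emph{Step 3. Two polynomials.}
Consider the system, with time $s$,
\[
\dot m=\V_R(m)\eta,\qquad \dot\eta=-\nabla_m\V_R(\eta,\eta),\qquad \dot w=\V_R'[w]\eta,\qquad m(0)=v .
\]
By \eqref{three}, its solutions are $m=v+se$, $\eta=\V_R(m)^{-1}e$, $w=\V_R(m)\kappa$, with $e$ and $\kappa$ constant. By \eqref{four}, the function $\V_R''[w,w](\eta,\eta)=\V_R''[e,e](\kappa,\kappa)$ is a polynomial in $s$ of degree at most $n-2$.

The system does not involve $\V_R^{-1}$, so we may fix the initial values and let $R\to\infty$. For every solution of the system with $W$ in place of $\V_R$, we find near $s=0$ that $m=v+se$, that $W(m)\eta=e$, and that $W''[w,w](\eta,\eta)$ is a polynomial of degree at most $n-2$. Here $e\in E$ can be prescribed, and the projection of $\eta$ on $E$ is $\dot\vartheta$.

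Fix $\kappa\in E$, and put $\zeta=(n-1)\vartheta(m)+\kappa$ and $w=m+U\zeta$. Euler's identity, and \eqref{three} for $U$, give
\[
\dot w=ne+U'[e]\zeta=W'[w]\eta .
\]
So this $w$ is a solution. By Euler's identity and by \eqref{three}, \eqref{four} for $U$,
\begin{align*}
W''[w,w](\eta,\eta)&=n(n-1)\ip\eta e+2(n-1)U'[e](\zeta,\eta)+U''[e,e](\zeta,\zeta)\\
&=\frac{d^2}{ds^2}\big(U(\zeta,\zeta)-(n-1)(n-2)\psi\big).
\end{align*}
The last equality uses $U\dot\zeta=(n-1)e$ and $\ddot\psi=\ip\eta e$.

The analytic function $U(\zeta,\zeta)-(n-1)(n-2)\psi$ is thus a polynomial of degree at most $n$ on each line through $v$. Hence it is a polynomial on $M_*$. Its part linear in $\kappa$, and its gradient for $\kappa=0$, show that
\begin{equation}\label{twopoly}
Y:=U\vartheta\qquad\text{and}\qquad \vartheta+(n-1)(Y')^T\vartheta\qquad\text{are polynomials in }m .
\end{equation}

\smallskip\noindent\emph{Step 4. The function $U$ is homogeneous about a point.}
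By Step 2, $\ip\vartheta S$ is bounded above for all $\vartheta$ in an open cone of $E$. An infinitely divisible law on $\RR$ that is bounded above has no Gaussian part, no positive jumps, and a L\'evy measure that integrates $\min(1,|x|)$ \cite[Theorem 24.7]{Sato}. Therefore
\[
m(\vartheta)=m_*+\int xe^{\ip\vartheta x}\nu(dx),
\]
where for $\vartheta$ in that cone $\ip\vartheta x\leq-c_\vartheta|x|$ on the support of $\nu$, with $c_\vartheta>0$. For such $\vartheta$, dominated convergence gives $m(\lambda\vartheta)\to m_*$ and $Y(m(\lambda\vartheta))\to0$ as $\lambda\to\infty$. The second polynomial in \eqref{twopoly} stays bounded along this path. Hence
\[
Y(m_*)=0,\qquad Y'(m_*)=-\beta I,\qquad \beta=\frac1{n-1}.
\]
Differentiating $Y=U\vartheta$ along $X=Uu$ and using \eqref{three}, we get $Y'X-X'Y=X$. If $X$ vanishes at $m_*$ to exact order $j$, the terms of order $j$ give $-\beta+\beta j=1$, so $j=n$. Since $\deg U\leq n$, the function $U$ is homogeneous of degree $n$ in $m-m_*$.

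\smallskip\noindent\emph{Step 5. A one-dimensional factor.}
In this step we take $m_*$ as the origin of $v+E$. By homogeneity, $\vartheta+\beta U^{-1}m$ is constant. We shift $\vartheta$, and tilt $\nu$ accordingly, so that the constant is $0$. Then $m(\lambda\vartheta)=\lambda^{-\beta}m(\vartheta)$, and by Lemma \ref{L:steep} the parameter set is a cone. Uniqueness of Laplace transforms shows that $\nu$ is homogeneous. In polar coordinates,
\[
m=\int x\,|\ip\vartheta x|^{-\beta}\pi(dx),\qquad U=\beta\int x\otimes x\,|\ip\vartheta x|^{-\beta-1}\pi(dx).
\]
Here $\pi$ is a finite measure with compact support in a hyperplane $\{\ip ux=1\}$. The parameter set consists of all $\vartheta$ that are negative on the convex hull $K$ of this support.

Let $e$ be an exposed point of $K$, and let the linear form $z$ vanish at $e$ and be negative on $K\setminus\{e\}$. For $\delta>0$ put $\vartheta=z-\delta u$ and $y(\delta)=\ip um$. Then $-y'=U(u,u)\leq Cy^n$, and $y(0+)=\infty$ by Lemma \ref{L:steep}. So $y\geq c\delta^{-\beta}$, where $c>0$ does not depend on $e$. Since $\delta^\beta y\to\pi(\{e\})$, each exposed point carries mass at least $c$. There are therefore finitely many exposed points. They are dense among the extreme points by Straszewicz's theorem, so $K$ is a polytope.

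Fix a vertex $e$ and a form $z$ as above. If $\kappa\perp e$, then $|\ip\kappa x|\leq C|\ip zx|$ on the polytope $K$. Hence, as $\delta\to0$,
\[
|U\kappa|\leq C\int_{K\setminus\{e\}}(\delta-\ip zx)^{-\beta}\pi(dx)=o(\delta^{-\beta})=o(y).
\]
Meanwhile $m$, taken modulo $e$, converges to $\int_{K\setminus\{e\}}x|\ip zx|^{-\beta}\pi(dx)$. This limit has positive definite derivative in $z\in e^\perp$, so it fills an open subset of $E/\RR e$.

Write $U\kappa$ as a polynomial in $y$ with coefficients depending on $m$ modulo $e$. If its degree in $y$ were positive, its top coefficient would vanish on this open set. So $U\kappa$ is invariant under translation by $\RR e$. By Lemma \ref{L:cut}(ii), the family has a one-dimensional factor in the direction $e$. By Step 4, the variance function of this factor is a constant times an $n$-th power.

We return to the original origin and rescale $e$. We have found a line $b+\RR e$ through $v$ such that
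\begin{equation}\label{line}
W(b+se)=s^n\,e\otimes e+W(b),\qquad s\in\RR .
\end{equation}

\smallskip\noindent\emph{Step 6. Varying $v$.}
The conditions on $(v,b,e)$ are semialgebraic. On a smaller open set we can therefore choose $b$ and $e$ as analytic functions of $v$, with $de$ of constant rank. Let $\mathcal N$ be the image of $e$. By \eqref{line}, $W(e)=e\otimes e$.

Differentiate \eqref{line} in a direction $\dot v\in\ker de$. The coefficient of $s^{n-1}$ gives $W'(e)[\dot b]=0$. Since $\dot v\in\dot b+\RR e$, we get $\ker de\subset\RR e+\ker W'(e)$. As $\dim\ker de+\dim\mathcal N=d$, this proves \eqref{P}.
\end{proof}

\section{Variance functions and Bezout matrices}\label{S:Bez}

\subsection{A marginal family with variance function $B_g$}
The idea of the next proof is that a polynomial which tends to zero along a line vanishes on that line. This turns an expansion at infinity into an exact identity, which says that the graph of $k$ is swept out by translates of one curve.

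\begin{proposition}\label{P:cut}
If $n\geq3$ and $W$ has property {\rm(P)}, then there are a surjective affine map $m\mapsto p\in\mathcal P_r$ and a real polynomial $g$ of degree $n+r-1$ such that
\[
\V(dp(x),dp(x'))=B_g(x,x').
\]
\end{proposition}

\begin{proof}
We use only \eqref{three} and $\det\V\not\equiv0$. In this proof $\theta$ and $k$ denote local primitives of the closed forms $H\,dm$ and $\ip m{d\theta}$, possibly outside $M$. Replacing $\V$ by $-\V$ if necessary, we assume $\epsilon=1$.

\smallskip\noindent\emph{Step 1. Coordinates at infinity.}
For $e\in\mathcal N$ put $T=\RR e\oplus T_e\mathcal N$. By \eqref{P} and \eqref{Wprime}, each matrix $W'(e)[w]$ has range in $T$. We claim that the same holds for $Z$, the value at $e$ of the homogeneous part of $\V$ of degree $n-1$.

Take $\kappa\perp T$ and $u$ with $\ip ue=1$. The terms of degree $2n-2$ in $\V'[\V u]\kappa=\V'[\V\kappa]u$, evaluated at $e$, give
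\[
(n-1)Z\kappa=W'(e)[Z\kappa]u .
\]
The map $w\mapsto W'(e)[w]u$ has eigenvalues in $\{n,1,0\}$. Since $n\geq3$, we get $Z\kappa=0$, which proves the claim.

Parametrize $\mathcal N$ locally as $e(a)$, and let $b$ range over a fixed complement of $T$. For small $t>0$ use the coordinates $m=e(a)/t+b$. Then
\[
\V(m)=t^{-n}e\otimes e+t^{1-n}\big(W'(e)[b]+Z\big)+O(t^{2-n}),
\]
and the middle term has range in $T$. So $t^{n-2}X_u$ extends analytically to $t=0$ in the coordinates $(t,a,b)$, and its $t$-component there is $-\ip u{e(a)}$.

Fix $u$ with $\ip ue>0$. Extend $y=(a,b)$ from $\{t=0\}$ so that it is constant on the trajectories of $X_u$. Then multiply $t$ by a positive analytic function so that $X_u(t^{n-1})=-1$. After rescaling $e(a)$ by a positive function of $a$, we have
\begin{equation}\label{mexp}
m(t,y)=e(a)/t+b+w(y)+O(t),\qquad w(y)\in T .
\end{equation}
Here and below, error terms are analytic in $(t,y)$ up to $t=0$.

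All the fields $X_{u'}$ commute with $X_u$. So in the coordinates $(t^{n-1},y)$ their coefficients depend only on $y$. They span the tangent space for generic $y$, and near such a point
\[
\theta=\bar\theta(y)-t^{n-1}u,
\]
with linearly independent vectors $\kappa_i=\partial\bar\theta/\partial y_i$. Integrating $dk=\ip m{d\theta}$ in $t$ gives
\[
k=\bar k(y)+t^{n-2}\big(h(a)+O(t)\big),\qquad h\neq0 .
\]
The other components of $dk=\ip m{d\theta}$ then read
\begin{equation}\label{almost}
\ip{m(t,y)}{\kappa_i}-\partial_i\bar k=t^{n-2}\partial_ih+O(t^{n-1}).
\end{equation}
In particular, the $\kappa_i$ span $e^\perp$. So the equations $\ip m{\kappa_i(y)}=\partial_i\bar k(y)$ define a line $\Lambda_y$ with direction $e$.

\smallskip\noindent\emph{Step 2. Expansion along $\Lambda_y$.}
The matrix $\ip{\partial_jm}{\kappa_i}=\V(\kappa_i,\kappa_j)$ is symmetric. Its coefficient of $1/t$ is $\ip{\partial_je}{\kappa_i}$, which has rank $\dim\mathcal N$ and zero $b$-columns. By symmetry its $b$-rows vanish and its $aa$-block is invertible. Thus the $\kappa_i$ with $b$-indices span $T^\perp$. By \eqref{mexp}, the $bb$-block of $\ip{\partial_jm}{\kappa_i}$ is then invertible at $t=0$.

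We look for $\tilde y=(a+t\xi,b+\chi)$ with $m(t,\tilde y)\in\Lambda_y$. These equations are analytic in $(t,\xi,\chi,y)$. At $\xi=\chi=0$, their Jacobian in $(\xi,\chi)$ is
\[
\begin{pmatrix}A_1+O(t)&O(1)\\O(t)&A_2+O(t)\end{pmatrix}
\]
with $A_1$ and $A_2$ invertible. By \eqref{almost} and the implicit function theorem, there is a solution with $\xi,\chi=O(t^{n-2})$. Since $h$ does not depend on $b$, and $2n-4\geq n-1$, the equations with $b$-indices improve this to $\chi=O(t^{n-1})$. Hence $\tilde y=y+O(t^{n-1})$.

Write the point found as $m=m^\circ(y)+se$, where $m^\circ(y)\in\Lambda_y$ is analytic and $s=1/t+O(1)$. From now on we use $(s,y)$ as coordinates. The functions $\gamma=\theta-\bar\theta(y)$ and $\gamma_0=k-\bar k(y)$ are analytic in $(1/s,y)$, and
\begin{equation}\label{decay}
\gamma=O(s^{1-n}),\qquad \ip\gamma e\sim-\ip ue s^{1-n},\qquad \gamma_0\sim h\,s^{2-n},\qquad d\gamma_0=\ip m{d\gamma}.
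\end{equation}

\smallskip\noindent\emph{Step 3. The map $(\gamma,\gamma_0)$ has rank one.}
From $dm=\V\,d\theta$ we get $\V\kappa_i=\partial_im-\V\partial_i\gamma=O(s)$. Therefore
\[
\ip{\partial_im}{\kappa_j}-\V(\kappa_i,\kappa_j)=\ip{\partial_i\gamma}{\V\kappa_j}=O(s^{2-n}).
\]
The left side is a polynomial in $s$, so it is zero. Hence $\V\partial_i\gamma$ is a multiple of $e=\V\partial_s\gamma$, and $\partial_i\gamma$ is a multiple of $\partial_s\gamma$. By \eqref{decay}, the map $(\gamma,\gamma_0)$ has rank one.

Fix $y_0$, and define $\tau=\tau(s,y)$ by $\gamma_0(\tau,y_0)=\gamma_0(s,y)$. In the coordinates $(\tau,y)$, both $\gamma$ and $\gamma_0$ depend only on $\tau$. For every $y$, the affine function $l_\tau(\tilde m)=\ip{\gamma'(\tau)}{\tilde m}-\gamma_0'(\tau)$ satisfies
\begin{equation}\label{ltau}
l_\tau(\tilde m)=\ip{\gamma'(\tau)}{\tilde m-m(\tau,y)},\qquad \gamma'(\tau)=H\,\partial_\tau m(\tau,y).
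\end{equation}

\smallskip\noindent\emph{Step 4. The polynomials $p$ and $g$.}
Taking $y=y_0$ in \eqref{ltau}, we see that $l_\tau$ is rational in $\tau$. By \eqref{decay}, $l_\tau(m)=C\tau^{1-n}+O(\tau^{-n})$, where $C\neq0$ does not depend on $m$. We can therefore write
\[
l_x(m)=-p_m(x)/g(x).
\]
Here $p_m$ is monic of some degree $r\geq1$ and affine in $m$, the polynomials $p_m$ have no common root, and $g$ is a rational function of degree $n+r-1$.

Fix $y$. The hyperplane $\{l_\tau=0\}$ meets $\Lambda_y$ only at the point with parameter $s$, so $s$ is rational in $\tau$. By \eqref{ltau} this hyperplane also depends rationally on $s$, and it meets $\Lambda_{y_0}$ only at the point with parameter $\tau$. So $\tau$ is rational in $s$. Since $s$ and $\tau$ tend to infinity together, each is an affine function of the other.

Thus $p_{m(\tau,y)}(x)$ is affine in $\tau$ and vanishes at $x=\tau$. It therefore equals $(x-\tau)\tilde p(x)$, with $\tilde p$ independent of $\tau$. By \eqref{ltau} we have $\V\,dp(\tau)=-g(\tau)\partial_\tau m$, and so
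\begin{equation}\label{onroot}
\V(dp(x),dp(\tau))=g(\tau)\,\frac{p_m(x)}{x-\tau}.
\end{equation}
This holds on a $d$-dimensional piece of the hypersurface $\{(\tau,m):p_m(\tau)=0\}$. The polynomial $p_m(\tau)$ is irreducible, since it is affine in $m$ with coprime coefficients. So for generic $m$ the roots of $p_m$ are simple, and \eqref{onroot} holds at each of them.

The $r$ polynomials $p_m(x)/(x-\tau)$ obtained in this way span all polynomials of degree less than $r$. By \eqref{onroot}, the map $m\mapsto p_m$ is therefore surjective. Given $x_0\in\CC$, apply \eqref{onroot} with $x=\tau$ to $p_m=(x-\tau)\tilde p$, where $\tilde p$ is a fixed monic polynomial with $\tilde p(x_0)\neq0$. We find that $g(\tau)\tilde p(\tau)$ is a polynomial in $\tau$, so $g$ has no pole at $x_0$. Hence $g$ is a polynomial. Comparison of \eqref{onroot} with \eqref{roots} finishes the proof.
\end{proof}

\subsection{The remaining coordinates}

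\begin{proposition}\label{P:form}
Assume the conclusion of Proposition \ref{P:cut}. Then \eqref{form} holds, with conditions {\rm(a)--(c)} of Definition \ref{D:Bez}. The function $\phi_0$ is the Cram\'er function of the NEF $F_0$ generated by the projection of a member of $F$ on the coordinates $m_0$. The variance function $\V_0$ of $F_0$ is a polynomial, and its mean domain $M_0$ satisfies $\{(p^0,0)\}\times M_0\subset M$ for some $p^0$.

Let $N$ be the span of the values of all the maps $q_\alpha$. If $q$ is one of these values and $\kappa\perp N$, then
\begin{equation}\label{tail}
\V_0'[q]\kappa=0,\qquad\text{and}\qquad \V_0''[q,q]\ \text{ is constant.}
\end{equation}
\end{proposition}

\begin{proof}
Write $m=(p,m_2)$. We work near a point of $M$ at which $p=p^0$ has simple roots, and we tilt $\mu$ so that $\theta=0$ there.

\smallskip\noindent\emph{Step 1. The set $\mathcal A$.}
By Lemma \ref{L:cut}(i), for fixed $\theta_2$ the vector $m_2$ is affine in $p$, with some slope $C$. So the matrix $G=\partial m_2/\partial\theta_2$, taken at fixed $p$, is affine in $p$ as well, and
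\begin{equation}\label{block}
\V=\begin{pmatrix}I&0\\C&I\end{pmatrix}\begin{pmatrix}B_g&0\\0&G\end{pmatrix}\begin{pmatrix}I&C^T\\0&I\end{pmatrix}.
\end{equation}
This identity extends to the whole complex affine space traced by $m$ as $p$ varies. Where $\det B_g\neq0$, the fields $X_u$ with $u=(u_1,0)$ span its tangent space. By \eqref{det}, a zero of $\det\V$ at such a point would force $\det\V$ to vanish on the whole space, which is false. In view of \eqref{roots}, it follows that
\[
\det G=c(\theta_2)\prod_{\alpha\in\mathcal A}p(\alpha)^{r_\alpha}
\]
for a set $\mathcal A$ of roots of $g$ and integers $r_\alpha\geq1$. By continuity, these do not depend on $\theta_2$.

The matrix $G$ is positive definite near $p^0$. On every real line through a point near $p^0$, it can therefore be diagonalized by a fixed congruence. So on such a line all zeros of $\det G$ are real, and their orders equal the coranks of $G$. Hence each $\alpha\in\mathcal A$ is real, and $G$ has corank $r_\alpha$ at generic real points of $\{p(\alpha)=0\}$.

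\smallskip\noindent\emph{Step 2. The coordinates $m_\alpha$.}
Restrict the map $(p,\theta_2)\mapsto m$ to such points. By \eqref{roots}, the range of $B_g$ there is the tangent space of $\{p(\alpha)=0\}$. By \eqref{block}, the restricted map has constant rank, and its image is a manifold whose tangent space is the range of $\V$. This manifold is flat, because for $\kappa\in\ker\V$,
\[
\ip\kappa{\V'[\V u]u'}=\V'[\V\kappa](u,u')=0 .
\]
Hence $E_\alpha=\ker G$ is constant on it. For $\zeta\in E_\alpha$, the function $\ip\zeta{m_2}$ agrees on the manifold with an affine function of $p$. The differences form a vector $m_\alpha$ of $r_\alpha$ affine functions. For fixed $\theta_2$ they are affine in $p$ and vanish when $p(\alpha)=0$. So
\[
m_\alpha=p(\alpha)\,y_\alpha(\theta_2).
\]

Let $\alpha\neq\beta$, $\zeta\in E_\alpha$ and $\zeta'\in E_\beta$. The affine function $G(\zeta,\zeta')$ of $p$ is a multiple of both $p(\alpha)$ and $p(\beta)$, so it is zero. The spaces $E_\alpha$ are thus independent. We may complete $(p,(m_\alpha))$ to affine coordinates by a vector $m_0$, and write $\theta_2=((\zeta_\alpha),\omega)$. Then $y_\alpha$ depends only on $(\zeta_\alpha,\omega)$, and $\partial y_\alpha/\partial\zeta_\alpha$ is invertible. So we can use $((y_\alpha),\omega)$ in place of $\theta_2$, with $\zeta_\alpha=\zeta_\alpha(y_\alpha,\omega)$.

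\smallskip\noindent\emph{Step 3. The formula for $\phi$.}
The matrix $S=\partial m_0/\partial\omega$, taken at fixed $p$ and $y_\alpha$, is affine in $p$. It is the Schur complement in $G$ of the blocks $p(\alpha)\,\partial y_\alpha/\partial\zeta_\alpha$. So it is symmetric and positive definite at $p^0$, and its determinant does not depend on $p$. Diagonalizing along lines as before, we see that $S$ itself does not depend on $p$.

For fixed $p$, the form $\sum_\alpha p(\alpha)\ip{\zeta_\alpha}{dy_\alpha}-\ip{m_0}{d\omega}$ is closed. Hence $\partial m_0/\partial y_\alpha=-p(\alpha)(\partial\zeta_\alpha/\partial\omega)^T$. The $\omega$-derivative of the left side does not depend on $p$, so $\zeta_\alpha$ is affine in $\omega$. After subtracting an affine function of $p$ from $m_0$, we obtain
\[
\zeta_\alpha=\nabla\big(a_\alpha-\ip\omega{q_\alpha}\big)(y_\alpha),\qquad
m_0=z+\sum_\alpha p(\alpha)q_\alpha(y_\alpha),\qquad \omega=\nabla\phi_0(z),
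\]
for some analytic $a_\alpha$, $q_\alpha$ and $\phi_0$. By \eqref{block}, $H=B_g^{-1}(dp,dp)+G(d\theta_2,d\theta_2)$. That is,
\begin{equation}\label{Hdiag}
H=B_g^{-1}(dp,dp)+\sum_\alpha p(\alpha)J_\alpha^{-1}(dy_\alpha,dy_\alpha)+\V_0^{-1}(dz,dz),
\end{equation}
where $\V_0=(\phi_0'')^{-1}$ and
\begin{equation}\label{J}
J_\alpha(y,z)^{-1}=a_\alpha''(y)-\ip{\omega(z)}{q_\alpha''(y)} .
\end{equation}
The right side of \eqref{form} has the same Hessian \eqref{Hdiag}, which proves \eqref{form}.

By further affine changes of $m_\alpha$ and $m_0$, we arrange that $y_\alpha=0$ at the base point, and that $q_\alpha$ and $q_\alpha'$ vanish at $0$. By \eqref{form}, all components of $\theta$ other than $\omega$ then vanish on the slice $\{p=p^0,\ m_\alpha=0\}$. So $\phi_0$ is, up to a constant, the Cram\'er function of the projection of $\mu$. By analytic continuation in $\omega$, we get $\{(p^0,0)\}\times M_0\subset M$.

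\smallskip\noindent\emph{Step 4. Absence of poles.}
By \eqref{Hdiag},
\begin{equation}\label{pm0}
\V(dp(x),dm_0)=\sum_\alpha B_g(x,\alpha)\,q_\alpha(y_\alpha).
\end{equation}
Fixing $p=p^0$, where $B_g$ is invertible, we see that each $q_\alpha$ is a polynomial. Then so are $J_\alpha=p(\alpha)\V(dy_\alpha,dy_\alpha)$ and $\V_0=\V(dz,dz)$.

Fix $\alpha$, drop it from the notation, and put $\sigma=p(\alpha)$. Since \eqref{pm0} has no pole on $\{\sigma=0\}$, either $q=0$ or $\sigma^2$ divides $B_g(x,\alpha)$. If $r>1$ and $\xi$ is another root of $p$, then $B_g(\xi,\alpha)/\sigma=-g(\xi)/(\xi-\alpha)$, which is generically non-zero. If $r=1$, then $B_g=g(\alpha-\sigma)$. So $q=0$ unless $r=1$ and $g'(\alpha)=0$.

Near a generic point of $\{\sigma=0\}$, the functions $p$, $m_\alpha=\sigma y$, $\hat z=z+\sigma q(y)$ and $y_\beta$ for $\beta\neq\alpha$ are regular coordinates. A polynomial $\sum_j\sigma^jP_j(y,\hat z)$ is regular in them exactly when each $P_j$ has degree at most $j$ in $y$. By \eqref{Bez} and \eqref{Hdiag},
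\[
\V(dm_\alpha,dm_\alpha)=\sigma\big(J(y,\hat z-\sigma q)-g'(\alpha)\,y\otimes y\big)+Q'(\alpha)\,m_\alpha\otimes m_\alpha .
\]
Hence $J(y,z)-g'(\alpha)y\otimes y$ is affine in $y$. At $\omega=0$ this is condition (b).

Suppose that $q\neq0$. Then $J$ is affine in $y$, and it is definite at $y=0$ for $z$ near the base point. So $J(sy,z)^{-1}$ stays bounded as $s\to\infty$. Comparing \eqref{J} for different values of $z$, we find that the polynomial $q''$ is bounded on every ray. Hence it is constant, which proves (c). Finally,
\[
\V(d\hat z,d\hat z)=\V_0(\hat z-\sigma q)+\sigma\, q'J(y,\hat z-\sigma q)\,q'^T+g(\alpha-\sigma)\,q\otimes q .
\]
The coefficients of $\sigma$ and $\sigma^2$ vanish at $y=0$ to orders at least $2$ and $4$, respectively. So both are zero. The first gives $\V_0'[q]=q'Jq'^T$. Differentiating this in $z$ along $q$ and inserting the result in the second, we get $\V_0''[q,q]=g''(\alpha)\,q\otimes q$. These two formulas imply \eqref{tail}.
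\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:main}
We first reduce (i) and (ii) to (iv). If $\Theta$ contains no line, then $\sup_{\theta\in\Theta}\ip\theta v$ is finite for $v$ in a non-empty open set. For such $v$ and for $m\in M$, we have $\phi(m+sv)=O(s)$.

Let $F$ be infinitely divisible, and let $E$ be the span of the support of its L\'evy measure. The Gaussian component is a sum of two independent vectors, one in $E$ and one in a complement of $E$. So we can split off a Gaussian factor and assume that $E=\RR^d$. Choose disjoint small balls about $d$ linearly independent points of this support. Let $x_1,\dots,x_d$ be the barycenters of the L\'evy measure on these balls. By Jensen's inequality, and by convexity of the rest of the L\'evy--Khintchine formula, $k(\theta)$ is bounded below by an affine function plus $\sum_ic_ie^{\ip\theta{x_i}}$, with $c_i>0$. Hence for some $m$ we have $\phi(m+sv)=O(s\log s)$ for all $v$ in the open cone spanned by the $x_i$.

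Now assume (iii) or (iv), and use induction on $d$. There is nothing to prove if $n\leq2$. Otherwise Propositions \ref{P:lead}, \ref{P:cut} and \ref{P:form} apply. Condition (iv) passes to $F_0$, because projection does not increase the Cram\'er function. Condition (iii) passes to $F_0$, because $M_0$ is both a projection and a slice of $M$. For the same reasons, both conditions pass to the factors of a product.

By \eqref{tail} and Lemma \ref{L:cut}(ii), we have $F_0=F_N\times\bar F$, where $F_N$ is a NEF on $N$. The maps $q_\alpha$ take values in $N$. So \eqref{form} shows that $F=F'\times\bar F$, where the Cram\'er function of $F'$ is given by \eqref{form} with $F_N$ in place of $F_0$.

Suppose that $F_N$ has degree $n'\geq3$. Apply Propositions \ref{P:lead} and \ref{P:cut} to $F_N$. By \eqref{lead}, there is a linear form $\ell\neq0$ on $N$ such that $\V_0(d\ell,d\ell)$ has leading form $c\,\ell^{\,n'}$ with $c\neq0$. The second part of \eqref{tail} forces $\ell(q)=0$ for all values $q$ of the maps $q_\alpha$. These span $N$, which is a contradiction.

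So $F_N$ is quadratic and $F'$ is a Bezout family. The induction hypothesis applies to $\bar F$. \qed

\begin{proof}[Proof of Corollary \ref{C:lattice}]
If some $q_\alpha$ is non-zero, then \eqref{J} expresses a non-constant linear function of $\theta$ as a rational function of $m$. But for a law on $\mathbb Z^d$, the mean is meromorphic on $\Theta+i\RR^d$ and periodic under $2\pi i\mathbb Z^d$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:simple}}\label{S:simple}
For a Bezout family with no tail, inverting \eqref{Hdiag} and using \eqref{Bez} gives \eqref{explicit}. Since $Q[x,x']$ has leading form $c\,\ell^{\,n-2}$, the leading form of \eqref{explicit} is $c\,\ell^{\,n-2}m\otimes m$.

Conversely, let $W=f(m)\,m\otimes m$. Then (P) holds, with $\mathcal N$ a non-empty hypersurface $\{f=\epsilon\}$. So Propositions \ref{P:cut} and \ref{P:form} apply, and it remains to show that $m_0$ is absent. By \eqref{Hdiag}, every vector $\V(m)\,dp(x)$ has the form
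\[
\Big(\dot p,\ \big(\dot p(\alpha)y_\alpha\big)_\alpha,\ \sum_\alpha\dot p(\alpha)q_\alpha(y_\alpha)\Big),\qquad \deg\dot p<r .
\]
These vectors lie in a closed algebraic cone of dimension at most $d-\dim m_0$. The cone contains the limit of $R^{-n}\V(Rm)\,dp(x)$ as $R\to\infty$. For generic $m$, this limit is a non-zero multiple of $m$. Hence $\dim m_0=0$. \qed

\subsection{Proof of Theorem \ref{T:exist}}\label{S:exist}
Put $\lambda_i=h(\alpha_i)>0$. Expanding the powers of $\diag(\alpha)+\mathbf 1m^T$, we get
\begin{equation}\label{entries}
\V_{ij}=\lambda_im_i\delta_{ij}+m_im_jA_{ij},\qquad
A_{ij}=\sum_{l\geq0}\sum_{j_1,\dots,j_l}h[\alpha_i,\alpha_j,\alpha_{j_1},\dots,\alpha_{j_l}]\,m_{j_1}\cdots m_{j_l}.
\end{equation}
All these divided differences are non-negative. Let
\[
\Pi(x)=\prod_i(x-\alpha_i),\qquad g=h\Pi,\qquad p(x)=\Pi(x)\Big(1-\sum_j\frac{m_j}{x-\alpha_j}\Big),
\]
so that $m_i=-p(\alpha_i)/\Pi'(\alpha_i)$. The quotient $Q$ is the polynomial part of
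\[
h(x)\sum_{l\geq0}\Big(\sum_j\frac{m_j}{x-\alpha_j}\Big)^l .
\]
By Newton's interpolation formula, $Q[\alpha_i,\alpha_j]=A_{ij}$. Now \eqref{Bez} shows that $\V$ is $B_g$ written in the coordinates $m_i$. In particular, $\V^{-1}$ is locally a Hessian.

By \eqref{entries}, the matrix $\V^{-1}-\diag(1/(\lambda_im_i))$ is analytic at $m=0$. So $\V^{-1}dm$ has a primitive $\theta$ for which $w_i=e^{\lambda_i\theta_i}=m_i(1+O(|m|))$ is analytic at $0$. The inverse functions $m_j=w_j(1+O(|w|))$ are convergent power series, and $\lambda_iw_i\,\partial m_j/\partial w_i=\V_{ij}$. Hence
\[
\Big(\sum_iw_i\frac\partial{\partial w_i}-1\Big)m_j=\sum_i\lambda_i^{-1}m_im_jA_{ij}(m).
\]
By induction on the total degree, all coefficients of $m_j(w)$ are non-negative. The closed form $\ip m{d\theta}$ therefore has a primitive $k=\sum_{I\neq0}\nu_Iw^I$ with $\nu_I\geq0$, convergent for small $w$. Up to a tilt and an additive constant, this is the cumulant function of a compound Poisson law on $\prod_i\lambda_i\mathbb Z_{\geq0}$. Its variance function is $\V$, and by Lemma \ref{L:steep} its mean domain is $(0,\infty)^d$.

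The leading form of $\V$ is a positive multiple of $(m_1+\dots+m_d)^{n-2}m\otimes m$. So $\V(u,u')\not\equiv0$ for all non-zero $u$ and $u'$. This excludes a product in any affine coordinates. \qed

\section{Additional examples and comments}\label{S:add}

\subsection{A family with a tail}\label{S:wishart}
Let $Y$ be a real Wishart matrix of order at least two, with shape parameter $\lambda$ and variance function $\V_{\rm W}$. The entry $Y_{11}$ has a gamma law, with variance function $x^2/\lambda$. The conditional cumulant function of the other entries is affine in $Y_{11}$.

Keep these conditional laws, but give $Y_{11}$ a law on $(0,\infty)$ with variance function $g(x)=x^2/\lambda+x^4g_1(x)$, where $g_1\neq0$ is a polynomial with non-negative coefficients. Such a law exists by \cite{BL,BL26}. In \eqref{block}, only the block $B_g$ changes. The new variance function is
\[
\V(m)=\V_{\rm W}(m)+g_1(m_{11})\,P\otimes P,\qquad P=(m_{i1}m_{j1})_{i,j}.
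\]
This is a Bezout family with $r=1$ and $\mathcal A=\{0\}$. Its tail is the submatrix of $m$ obtained by deleting the first row and column, and $q_0(y)=yy^T$. So tails do occur.

\subsection{Sharpness and scope}

\begin{remark}\label{R:normal}
Theorem \ref{T:main} fails if conditions (i)--(iv) are all dropped. For a normal variable $X$, the NEF generated by $(X,X^2)$ has
\[
\V_{11}=m_2-m_1^2,\qquad \V_{12}=2m_1(m_2-m_1^2),\qquad \V_{22}=2m_2^2-2m_1^4 .
\]
This family is not quadratic. It has no Bezout factor either, because no linear form $\ell$ satisfies \eqref{lead} with $n\geq3$. We do not classify the families that satisfy none of (i)--(iv), except for those covered by Theorem \ref{T:simple}.
\end{remark}

\begin{remark}
Theorems \ref{T:main} and \ref{T:simple} determine the form of $\V$. They do not say exactly which data in Definition \ref{D:Bez} come from a positive measure. For $d=1$, that is the question of which polynomials $g$ are variance functions. Theorem \ref{T:exist} gives a sufficient condition in every dimension.
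\end{remark}

\end{document}
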